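\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\d{\partial}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{hypo}[prop]{Assumption}

\title{On generic non-existence for the Perona-Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a generic smooth datum on the two-dimensional torus generates a smooth solution of the Perona-Malik equation, on some time interval, if and only if its gradient is everywhere subcritical. Non-existence is also generic in any planar domain, whatever the boundary conditions, among the data with an interior supercritical region. In every dimension, smooth data without a smooth solution are $C^1$-dense among transcritical data. In dimension one, non-existence comes from backward parabolic smoothing. In higher dimension the equation is nowhere backward parabolic, and we replace smoothing by an estimate on a whole supercritical region, based on an escape function. In dimension two, we deduce that generic data have an escape function from Giroux's theorem on convex surfaces in contact manifolds.
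\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the initial value problem
\begin{equation}\label{PM}
\d_tu=\dv F(\nabla u),\qquad u(0,x)=u_0(x),\qquad F(v)=g(|v|^2)\,v,
\end{equation}
where $u$ is scalar and $x$ belongs to $\Omega$, an open subset of $\R^n$ or a flat torus, with $n\ge2$. Perona and Malik \cite{PM} introduced it in dimension two to restore images, with
\begin{equation}\label{models}
g(z)=\frac1{1+z}\qquad\text{or}\qquad g(z)=e^{-z/2}.
\end{equation}
The equation is parabolic in the \emph{subcritical} region $|\nabla u|<1$. In the \emph{supercritical} region $|\nabla u|>1$, the diffusion is backward along $\nabla u$. A datum for which both regions are non-empty is called \emph{transcritical}.

We show that, in dimension two, generic smooth transcritical data on the torus have no smooth solution, however short the time interval. This is Theorem \ref{th1}. Theorem \ref{th2} is its version for planar domains, and Theorem \ref{th3} gives non-existence in every dimension.

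\subsection{Background: on the Perona-Malik paradox}

Numerical schemes for \eqref{PM} behave well, although the equation is not expected to have a regular solution for general data. Kichenassamy \cite{Ki} studied this paradox in dimension one. There the equation is backward parabolic near a supercritical point, so a solution can exist only if the datum is exceptionally regular near that point. Still in dimension one, transcritical $C^1$ solutions of the Neumann problem are never global (Kawohl and Kutev \cite{KK}, Gobbino \cite{Go}), and the data with a local classical solution are $C^1$-dense (Ghisi and Gobbino \cite{GG1}).

Local non-existence is generally believed to hold in higher dimension too, see the introductions of \cite{GG2} and \cite{KY1}. But dimension one is not a safe guide: for $n\ge2$, Ghisi and Gobbino \cite{GG2} constructed global transcritical classical solutions. Moreover Kim and Yan \cite{KY1,KY2} obtained infinitely many Lipschitz weak solutions from smooth data. We know of no earlier proof that even one smooth datum has no smooth solution when $n\ge2$.

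\subsection{On the difficulty in higher dimension}

The linearized operator is $\d_t-\dv(a(\nabla u)\nabla)$, with $a=DF$. For $n\ge2$ the matrix $a$ is never negative definite. In the supercritical region the spatial operator is a wave operator, and there is no local smoothing effect in either direction of time. One cannot reduce to dimension one by choosing symmetric data, because no uniqueness theorem is available to make the solution symmetric.

It is not enough to localize in the cone of backward frequencies either. Waves near the null cone may be much rougher than the datum, and their products have backward frequencies. They could therefore cancel the growing part of the datum. We have to show that such waves are absent.

\subsection{On the method}

\subsubsection{Regularity of the solutions}

Suppose that a function $G(x,\xi)$, homogeneous of degree one, increases strictly along all null bicharacteristics over a supercritical region. We prove that the solution is then bounded there in $L^2_tH^{s+1}_x$, for arbitrarily large $s$. The bound depends only on the $C^{s+3}$ norm of the datum and on one fixed norm of the solution.

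Escape functions of this kind were used for linear operators of degree zero by Colin de Verdi\`ere and Saint-Raymond \cite{CS} and Colin de Verdi\`ere \cite{CV}, see also Dyatlov and Zworski \cite{DZ}. Here $\d_t$ competes with the commutator, so our multiplier also depends on the time frequency.

\subsubsection{A constraint on the data}

Next we test the equation against a highly oscillating approximate solution of the adjoint problem. It decays like $e^{-c\lambda^2t}$ at frequency $\lambda$. The remaining error is quadratic, so the datum has about $3s/2$ derivatives in a backward direction. Baire's theorem shows that this is exceptional.

A microlocal gain of this type underlies M\'etivier's non-existence theorem for non-hyperbolic systems in Sobolev spaces \cite{Me}. A priori regularity in an enclosed hyperbolic region, oscillating perturbations and Baire's theorem are also combined in the counterexample \cite{OA} to local isometric immersion.

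\subsubsection{Existence of escape functions}

In dimension two, the characteristic set is a surface in the contact manifold $\Omega\times\mathbb S^1$. An escape function amounts to a contact vector field transverse to it. By a theorem of Giroux \cite{Gi}, such a field exists after a small perturbation of the surface; the relevance of \cite{Gi} to escape functions is pointed out in \cite{CV}. Most nearby surfaces are not characteristic sets of functions. We show that enough of them are, up to contact transformations.

\section*{Notations}

\begin{itemize}
\item We put $a(v)=DF(v)=g(|v|^2)I+2g'(|v|^2)\,v\otimes v$ and $p_u(x,\xi)=a(\nabla u(x))\xi\cdot\xi$.
\item The Poisson bracket is $\{p,q\}=\d_\xi p\cdot\d_xq-\d_xp\cdot\d_\xi q$. For symbols depending on $(t,\tau)$ we add $\d_\tau p\,\d_tq-\d_tp\,\d_\tau q$.
\item The $C^k$ norm is the largest supremum of a derivative of order at most $k$, time derivatives included.
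\item $C^\infty(\Omega)$ has its usual Fr\'echet topology. A property is \emph{generic} if it holds outside a meagre set.
\item $\T$ is a flat torus. If $\Omega\subset\R^n$, we view any given $V\Subset\Omega$ as a subset of a large torus. Otherwise $\T=\Omega$.
\end{itemize}

\section{Main assumptions and results}

\subsection{Definitions: edges and escape functions}

\begin{defi}[Solvable data]
A datum $u_0\in C^\infty(\Omega)$ is solvable if \eqref{PM} has a $C^\infty$ solution in some neighborhood of $\{0\}\times\Omega$ in $[0,\infty)\times\Omega$.
\end{defi}

We impose no boundary condition, no uniqueness and no continuous dependence.

\begin{defi}[Edges]
An open set $V\Subset\Omega$ is an edge of $u\in C^\infty(\Omega)$ if $|\nabla u|<1$ on $\d V$ and $|\nabla u|>1$ somewhere in $V$. On a torus we allow $V=\Omega$. We denote by $\mathcal E$ the set of functions which have an edge.
\end{defi}

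\begin{defi}[Escape functions]
Let $V$ be an edge of $u$. An escape function for $(u,V)$ is a real $G\in C^\infty(\T\times(\R^n\setminus0))$, positively homogeneous of degree one in $\xi$, such that
\[
\{p_u,G\}>0\quad\text{on}\quad\{(x,\xi): x\in V,\ \xi\ne0,\ p_u(x,\xi)=0\}.
\]
We denote by $\mathcal U\subset\mathcal E$ the set of functions which have an edge with an escape function.
\end{defi}

\subsection{Assumptions}

The eigenvalues of $a(v)$ are $g(|v|^2)$ on $v^\perp$ and $g_1(|v|^2)$ along $v$, where $g_1(z)=g(z)+2zg'(z)$. The first assumption is in force throughout.

\begin{hypo}\label{h1}
The function $g$ is smooth and positive on $[0,\infty)$. Moreover $g_1>0$ on $[0,1)$, $g_1<0$ on $(1,\infty)$, and $g_1'(1)<0$.
\end{hypo}

Over an edge $V$, the symbol $p_u$ then vanishes only above the compact set $\{x\in V:|\nabla u|\ge1\}$. Hence an edge and an escape function persist under $C^2(\overline V)$-small perturbations. In particular $\mathcal E$ and $\mathcal U$ are open.

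\begin{hypo}[Genuine nonlinearity]\label{h2}
If $\xi\ne0$ and $a(v)\xi\cdot\xi=0$, then $\xi\cdot\nabla_v(a(v)\xi\cdot\xi)\ne0$.
\end{hypo}

Both functions \eqref{models} satisfy the two assumptions. For the second one, note that $a$ is the Hessian of $\frac12\int_0^{|v|^2}g$. On a line with a suitable arc length parameter $y$, this potential is $\frac12\log(c+y^2)$ or $1-ce^{-y^2/2}$, with $c>0$. Its inflection points are non-degenerate.

\subsection{Statement of the results}

\begin{theo}\label{th1}
Let $\Omega$ be a two-dimensional torus. Under Assumptions \ref{h1} and \ref{h2}, a generic $u_0\in C^\infty(\Omega)$ is solvable if and only if $\max|\nabla u_0|<1$.
\end{theo}

This follows from a statement which applies to every planar domain.

\begin{theo}\label{th2}
Let $n=2$. Under Assumptions \ref{h1} and \ref{h2}, the set $\mathcal U$ is open and dense in $\mathcal E$, and the solvable data are meagre in $\mathcal E$.
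\end{theo}

In arbitrary dimension we have the following.

\begin{theo}\label{th3}
Let $n\ge2$. Under Assumption \ref{h1}:
\begin{itemize}
\item[(i)] The solvable data are meagre in $\mathcal U$.
\item[(ii)] Let $u=\phi(|x|)$ near a closed spherical shell contained in $\Omega$. Assume that $|\phi'|-1$ is negative at both boundary radii and has exactly two zeros in between, both simple. Then $u\in\mathcal U$.
\item[(iii)] Let $u\in C^\infty(\Omega)$ and $|\nabla u(x_0)|=1$. For every $\eta>0$ there is a smooth datum $u_0$ which is not solvable, coincides with $u$ outside $B_\eta(x_0)$, and satisfies $\|u_0-u\|_{C^1}<\eta$.
\end{itemize}
\end{theo}

\begin{remark}
The theorems concern solutions which are smooth up to $t=0$. They do not exclude solutions of limited regularity, for instance of class $C^{2,1}$. We do not treat data whose supercritical regions all reach $\d\Omega$, and we do not claim that $\mathcal U$ is $C^\infty$-dense in $\mathcal E$ when $n\ge3$.
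\end{remark}

\section{Escape functions and a priori estimates}

\subsection{The linear estimate}

For a real symmetric matrix field $A(t,x)$ on $\R\times\T$ and an integer $s$, we put $p=A\xi\cdot\xi$ and
\begin{equation}\label{L}
L=\d_t-\dv(A\nabla)+s\sum_{j,k,l}(\d_jA^{kl})\,\d_j\d_k\d_l(1-\Delta)^{-1}.
\end{equation}
The last term will come from differentiating \eqref{PM} $s$ times. We write $\|\cdot\|$ for the norm of $L^2(\R\times\T)$.

\begin{lemma}[Gain of one derivative]\label{linear}
There is an integer $N\ge4$, depending only on $n$, with the following property. Let $G(x,\xi)$ be real, smooth and homogeneous of degree one, and let $c_0,\Lambda>0$. There is $s_0$ such that, for every integer $s\ge s_0$ and some $C=C(G,c_0,\Lambda,s)$,
\[
\|w\|_{L^2H^1}\le C(\|Lw\|+\|w\|),\qquad w\in H^1(\R;H^\infty(\T)),
\]
whenever $A$ is smooth with bounded derivatives, $\|A\|_{C^{N-1}}\le\Lambda$, and
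\begin{equation}\label{escape}
|\xi|=1,\ |p|\le c_0\quad\Longrightarrow\quad\{p,G\}\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
We use the Weyl calculus \cite[Sections 18.5--18.6]{Ho} for symbols periodic in $x$ in the classes
\[
S^j=S\big(\langle\xi\rangle^j,\ dt^2+dx^2+\langle\xi\rangle^{-2}(d\tau^2+d\xi^2)\big).
\]
The orders of all operators below are independent of $s$. So composition, boundedness and G\aa rding's inequality involve a number of derivatives of $A$ which depends only on $n$. This defines $N$.

Put $d=\{p,\log|\xi|\}=-\xi\cdot\d_xp/|\xi|^2$. For $|\xi|\ge1$, the Weyl symbol of $L$ is $p+i(\tau+sd)$ modulo $S^0$. Let $\Lambda_1=\Lambda_1(G,\Lambda)$ bound $|G|$, $|\{p,G\}|$, $|\d_tp|$ and $|d|$ on $|\xi|=1$, and put $\e=c_0/(2\Lambda_1)$.

\emph{Step 1: the multiplier.} Let $0\le\kappa\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\theta$ be smooth and odd, with $0\le\theta'\le1$, $\theta(z)=z$ on $[-1,1]$ and $\theta=2$ on $[3,\infty)$. For $R\ge1$, define
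\[
z=\frac\tau{R|\xi|},\qquad Y=\kappa(z)G+\e R|\xi|\theta(z),\qquad\tilde\tau=3R|\xi|\theta(z/3),
\]
and $J=(s+\frac12)\{p,Y\}+\tilde\tau Y$. We claim that $J\ge1$ on the set $\{|\xi|=1,\ |p|\le c_0\}$, if $s\ge s_0$ and $R$ is large in terms of $s$.

Where $|\tau|\le R$, we have $Y=G+\e\tau$ and $\tilde\tau=\tau$. Hence
\begin{equation}\label{low}
\{p,Y\}=\{p,G\}-\e\d_tp\ge c_0/2,\qquad\tilde\tau Y\ge-\Lambda_1^2/(4\e).
\end{equation}
This gives $J\ge1$ for $s\ge s_0$, with $s_0$ independent of $R$. Where $|\tau|\ge R$, we have $\tilde\tau Y\ge R(\e R-\Lambda_1)$ as soon as $\e R>\Lambda_1$. Also $\{p,z\}=-\d_tp/R-zd$ is bounded on the supports of $\kappa'$ and $\theta'$. So $|\{p,Y\}|\le C(1+\e R)$, with $C$ independent of $R$. The claim follows by taking $R$ large.

For $\eta>0$, put $m=|\xi|^{-2s}Y^{2s+1}+\eta Y$. Since $\{p,|\xi|^{-2s}\}=-2sd|\xi|^{-2s}$, we have on $|\xi|=1$
\[
q:=\tfrac12\{p,m\}+(\tilde\tau+sd)m=Y^{2s}J+\eta\Big[\tfrac12\{p,Y\}+(\tilde\tau+sd)Y\Big].
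\]
The bracket is bounded, uniformly in $\tau$. Assume $|p|\le c_0$. If $|Y|\le y_0$ with $y_0$ small, then $|\tau|\le R$, and the bracket is at least $c_0/8$ by \eqref{low}. If $|Y|\ge y_0$, then $Y^{2s}J\ge y_0^{2s}$. Thus, for small $\eta$, the function $q$ has a positive lower bound where $|p|\le c_0$. As $q$ is bounded on $|\xi|=1$, there are $K,c>0$ such that
\begin{equation}\label{pos}
q+Kp^2/|\xi|^2\ge c|\xi|^2\qquad\text{for all }(t,x,\tau)\text{ and }\xi\ne0 .
\end{equation}
All these choices depend only on $G,c_0,\Lambda,s$.

\emph{Step 2: the commutator.} Multiply $m$ by a non-negative function of $\xi$ which vanishes near $0$ and equals $1$ for $|\xi|\ge1$, and define $q$ accordingly. Then $m\in S^1$ and $q\in S^2$. Put $h=p/\langle\xi\rangle^2\in S^0$. The symmetrized product of $m^w$ and $D_t$ is exactly $(\tau m)^w$, and $[\d_t,h^w]=(\d_th)^w$ is bounded. Hence
\begin{multline*}
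\operatorname{Im}\langle Lw,m^ww\rangle+K\operatorname{Re}\langle Lw,h^ww\rangle\\
=\langle(q+Khp)^ww,w\rangle+\langle((\tau-\tilde\tau)m)^ww,w\rangle+O(\|w\|\,\|w\|_{L^2H^1}).
\end{multline*}
Where $\tau\ne\tilde\tau$ we have $|z|\ge3$, so $m$ is independent of $(t,x)$ and has the sign of $\tau$. Therefore $(\tau-\tilde\tau)m$ is a non-negative Fourier multiplier. By \eqref{pos} and G\aa rding's inequality, the first term on the right is at least $\frac c2\|w\|_{L^2H^1}^2-C\|w\|^2$. The left-hand side is at most $C\|Lw\|\,\|w\|_{L^2H^1}$. The lemma follows.
\end{proof}

\subsection{The nonlinear estimate}\label{setting}

Until the end of Section \ref{sec4}, we fix $u_*\in\mathcal U$, with an edge $V$ and an escape function $G$. We also fix $\chi\in C_c^\infty(V;[0,1])$, equal to $1$ on an open neighborhood $V'$ of $\{x\in V:|\nabla u_*|\ge1\}$. We consider smooth solutions of \eqref{PM} on $[0,T]\times V$, with $T\le1$, such that
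\begin{equation}\label{class}
\|u\|_{C^N([0,T]\times V)}\le M,\qquad\sup_t\|u(t)-u_*\|_{C^2(V)}\le\delta,\qquad\|u_0\|_{C^{s+3}(V)}\le M'.
\end{equation}

\begin{prop}[A priori estimate]\label{apriori}
There is $\delta>0$ with the following property. For all $M,T$ there is $s_0$ such that, for all even $s\ge s_0$ and all $M'$, the solutions satisfying \eqref{class} obey
\[
\|\chi u\|_{L^2(0,T/2;H^{s+1}(\T))}\le C(M,T,s,M').
\]
\end{prop}

\begin{proof}
\emph{Step 1: the coefficients.} On $[0,T]\times\T$ put $A=\chi a(\nabla u)+(1-\chi)I$, and define $A_*$ from $u_*$ in the same way. The matrix $A_*$ is positive definite outside $\{x\in V:|\nabla u_*|\ge1\}$. By compactness there is $c_0>0$ such that \eqref{escape} holds for every matrix field $C^1_x$-close to $A_*$.

Extend $A-A_*$ to $t\in\R$ by a Seeley extension operator for $[0,1]$, rescaled to $[0,T]$. Its norm on $L^\infty_tC^1_x$ does not depend on $T$. So \eqref{escape} holds for all $t$ if $\delta$ is small, independently of $M$ and $T$. Moreover $\|A\|_{C^{N-1}}\le\Lambda(M,T)$. We take $s_0\ge4$ from Lemma \ref{linear}.

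\emph{Step 2: the differentiated equation.} Let $s=2r$, $U=\chi u$ and $w=\Delta^rU$. We claim that
\begin{equation}\label{source}
\|Lw(t)\|_{L^2(\T)}\le C(1+\|U(t)\|_{H^s}),\qquad0\le t\le T.
\end{equation}
Put $Z=\Delta^{r-1}U$ and
\[
E=\d_tw-\dv(A\nabla w)-s\sum(\d_jA^{kl})\d_j\d_k\d_lZ.
\]
Since $Z=(1-\Delta)^{-1}(Z-w)$, the difference $Lw-E$ is $O(\|U\|_{H^{s-1}})$ in $L^2$. It remains to estimate $E$.

On $V'$, apply $\Delta^r$ to \eqref{PM}. The terms containing derivatives of $u$ of order $s+2$ or $s+1$ are exactly those subtracted in $E$. So $E$ is a sum of products
\[
f(\nabla U)\prod_i\d^{\beta_i}\nabla U,\qquad\sum_i|\beta_i|=s+1,\quad1\le|\beta_i|\le s-1,
\]
with $f$ smooth. The factors with $|\beta_i|\le2$ are bounded. The others are derivatives of the bounded function $\nabla^3U$, of total order at most $s-3$. The Gagliardo-Nirenberg inequalities give $\|E\|_{L^2(V')}\le C(1+\|U\|_{H^s})$.

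For small $\delta$, the equation is uniformly parabolic on a fixed neighborhood of the compact set $\operatorname{supp}\chi\setminus V'$. The local Schauder estimates up to the initial time \cite[Chapter IV, \S10]{LSU} bound the spatial derivatives of $u$ of order at most $s+2$ on that set, in terms of $M,T,s,M'$. So $E$ is bounded outside $V'$. This proves \eqref{source}.

\emph{Step 3: conclusion.} Apply Lemma \ref{linear} to $(T-t)^{s+1}(w(t)-w(0))$, extended by zero outside $[0,T]$. Note that $w(0)$ is bounded in $H^2$. With \eqref{source}, we get
\[
X:=\|(T-t)^{s+1}U\|_{L^2(0,T;H^{s+1})}\le C\big(1+\|(T-t)^sU\|_{L^2(0,T;H^s)}\big).
\]
By interpolation between $L^2$ and $H^{s+1}$, the right-hand side is at most $C(1+X^{s/(s+1)})$. Since $u$ is smooth, $X$ is finite. Hence $X\le C$.
\end{proof}

\section{Highly oscillating test functions and a constraint on the data}\label{sec4}

Choose $x_0\in V$ with $|\nabla u_*(x_0)|>1$, and put $\xi_0=\nabla u_*(x_0)$. After decreasing $\delta$, there are $c_1>0$ and a ball $B_0\Subset V'$ centered at $x_0$ such that
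\[
a(\nabla u)\xi_0\cdot\xi_0\le-3c_1\quad\text{on }[0,T]\times B_0
\]
for all $u$ satisfying \eqref{class}. Fix a non-zero real $\psi\in C_c^\infty(B_0)$.

\begin{prop}[Decay in a backward direction]\label{decay}
Under the conditions of Proposition \ref{apriori},
\[
\Big|\int u_0\,\psi\,e^{i\lambda x\cdot\xi_0}\,dx\Big|\le C(M,T,s,M')\,\lambda^{1-3s/2},\qquad\lambda\ge1 .
\]
\end{prop}

\begin{proof}
We may assume that $\lambda$ is large. Put $\mu=\lambda^{3/4}$ and write $\chi u=\bar u+v$, where $\bar u$ is a smooth Fourier truncation in $x$ to frequencies $\lesssim\mu$. Proposition \ref{apriori} gives
\begin{equation}\label{tail}
\|\nabla v\|_{L^2((0,T/2)\times\T)}\le C\mu^{-s}.
\end{equation}
Put $\bar a=a(\nabla\bar u)$. The derivatives $\d_x^\beta$ of $\bar u$, $F(\nabla\bar u)$ and $\bar a$ are $O(\mu^{|\beta|})$. Since $\nabla v=O(\mu^{-1})$ uniformly, $\gamma:=-\bar a\xi_0\cdot\xi_0\ge2c_1$ on $[0,T]\times B_0$.

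For $\varphi=e^{i\lambda x\cdot\xi_0}b$ we have
\[
\d_t\varphi+\dv(\bar a\nabla\varphi)=e^{i\lambda x\cdot\xi_0}(\d_tb+\lambda^2\gamma b+\mathcal Rb),
\]
where $\mathcal Rb=i\lambda(\bar a\xi_0\cdot\nabla b+\dv(b\,\bar a\xi_0))+\dv(\bar a\nabla b)$. We take $b=b_0+\dots+b_k$, with
\[
(\d_t+\lambda^2\gamma)b_0=0,\quad b_0(0)=\psi,\qquad(\d_t+\lambda^2\gamma)b_{j+1}=-\mathcal Rb_j,\quad b_{j+1}(0)=0.
\]
These functions are supported in $\operatorname{supp}\psi$. For $t'\le t$,
\[
\Big|\d_x^\beta\exp\Big(-\lambda^2\int_{t'}^t\gamma\Big)\Big|\le C\mu^{|\beta|}\big(1+\lambda^2(t-t')\big)^{|\beta|}e^{-2c_1\lambda^2(t-t')}.
\]
Each application of $\mathcal R$ costs $\lambda\mu$. Each time integration gains $\lambda^{-2}$, up to powers of $1+\lambda^2t$. By induction, absorbing these powers at the end,
\[
|\d_x^\beta b_j|\le C_{j,\beta}\,\mu^{|\beta|}(\mu/\lambda)^je^{-c_1\lambda^2t}.
\]
We choose $k$ so large that $\d_t\varphi+\dv(\bar a\nabla\varphi)=e^{i\lambda x\cdot\xi_0}\mathcal Rb_k=O(\lambda^{-2s})$.

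On $B_0$ write $F(\nabla u)=F(\nabla\bar u)+\bar a\nabla v+Q$, with $|Q|\le C|\nabla v|^2$. The equation gives
\[
\frac d{dt}\int u\varphi=\int\big(\bar u\,\d_t\varphi-F(\nabla\bar u)\cdot\nabla\varphi\big)+\int v\big(\d_t\varphi+\dv(\bar a\nabla\varphi)\big)-\int Q\cdot\nabla\varphi .
\]
Integrate over $(0,T/2)$. The first term on the right is $O(\lambda^{-\infty})$, because each integration by parts in $x$ gains $\mu/\lambda$. The second is $O(\lambda^{-2s})$. The third is $O(\lambda\mu^{-2s})=O(\lambda^{1-3s/2})$ by \eqref{tail}. Finally $\varphi(T/2)$ is exponentially small, and $\varphi(0)=\psi e^{i\lambda x\cdot\xi_0}$.
\end{proof}

\section{Genericity of escape functions in dimension two}

In this section $n=2$ and Assumption \ref{h2} holds.

\begin{prop}\label{density}
Let $V$ be an edge of $u$. Then $u$ is a $C^\infty$ limit of functions $u'$ such that $(u',V)$ has an escape function.
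\end{prop}

All perturbations of $u$ are understood to be cut off outside a neighborhood of $\overline V$. We put
\[
D=\{x\in V:|\nabla u|>1\},\qquad S=\{x\in V:|\nabla u|=1\}.
\]

\subsection{The characteristic surface}\label{surface}

By Sard's theorem, after multiplying $u$ by a constant close to $1$, we may assume that $1$ is a regular value of $|\nabla u|^2$ in $V$. Then $S$ is a finite union of circles. If $u$ is constant on one of them, we add a small function which takes different constant values near two of its points. So we may assume that $u$ is constant on none. Both properties are stable, and we may further replace $u$ by a trigonometric polynomial near $\overline V$. By analyticity, $u|_S$ now has finitely many critical points.

The manifold $\T\times\mathbb S^1$ has the contact structure $\ker(\xi\cdot dx)$. Null covectors of $p_u$ are never orthogonal to $\nabla u$. So the characteristic set is the disjoint union of
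\[
\Sigma=\Sigma(u)=\{(x,\xi)\in V\times\mathbb S^1:p_u=0,\ \xi\cdot\nabla u>0\}
\]
and its image under $\xi\mapsto-\xi$. Above $D$, the set $\Sigma$ consists of two smooth graphs $\xi=\xi_\pm(x)$. Above $S$, it is the curve $\Gamma=\{(x,\nabla u(x)):x\in S\}$, on which
\[
\d_\xi p_u=0,\qquad\d_xp_u=g_1'(1)\nabla|\nabla u|^2\ne0.
\]
Thus $\Sigma$ is a closed orientable surface, with defining function $p_u$.

We call \emph{radial} the finitely many points of $\Gamma$ above the critical points of $u|_S$. At the other points of $\Gamma$, the vector $\d_xp_u$ is not parallel to $\xi$. There the Hamilton field of $p_u$, projected to $\T\times\mathbb S^1$, is non-zero and tangent to the fiber. In particular it is transverse to
\[
\Pi=\{\xi=\nabla u/|\nabla u|\}.
\]

A surface in a contact three-manifold is \emph{convex} if some contact vector field is transverse to it. We use Giroux's theorem \cite{Gi}, see also \cite[Proposition 24]{Ma}: \emph{every closed orientable surface embedded in a contact three-manifold is a $C^\infty$ limit of convex surfaces.}

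The contact vector fields of $\T\times\mathbb S^1$ are the projections of the Hamilton fields of the functions $G$ homogeneous of degree one. Such a field is transverse to $\Sigma$ if and only if $\{p_u,G\}\ne0$ on $\Sigma$. In that case we cut off $G$ near each component of $\Sigma$, adjust its sign, and extend it as an odd function of $\xi$. This gives an escape function.

A diffeomorphism $\Psi$ of $\T$ lifts to the homogeneous symplectic map $(x,\xi)\mapsto(\Psi(x),D\Psi^{-T}\xi)$, hence to a contact transformation. If $B(x)$ is a symmetric matrix field, the lift sends the null covectors of $B$ to those of $(D\Psi\,B\,D\Psi^T)\circ\Psi^{-1}$.

\subsection{The linearized problem in the supercritical region}

We write $a$ for $a(\nabla u(x))$, and $\mathcal L_Xa=X\cdot\nabla a-DX\,a-a\,DX^T$ for its Lie derivative along a vector field $X$. On $D$ define the vector fields
\[
Z_\pm=2a\xi_\pm,\qquad W_\pm=\nabla_v\big(a(v)\xi_\pm\cdot\xi_\pm\big)\big|_{v=\nabla u}.
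\]
The fields $Z_+$ and $Z_-$ are independent. We have $\xi_\pm\cdot Z_\pm=0$, while $\xi_\pm\cdot W_\pm\ne0$ by Assumption \ref{h2}. So $W_\pm$ is not parallel to $Z_\pm$. The operator
\[
\mathcal M(X,\phi)=\big((\mathcal L_Xa)\xi_\pm\cdot\xi_\pm+W_\pm\phi\big)_\pm
\]
describes the motion of the null directions under a change of coordinates and a change of $u$. Its components are $-Z_\pm(\xi_\pm\cdot X)+W_\pm\phi$, up to terms of order zero. In the unknowns $(\xi_+\cdot X,\xi_-\cdot X,\phi)$, its formal adjoint is therefore
\[
\mathcal M^*\sigma=(Z_+\sigma_+,\ Z_-\sigma_-,\ -W_+\sigma_+-W_-\sigma_-)+\text{terms of order zero}.
\]

Modulo first derivatives of $\sigma$, the derivatives of $\mathcal M^*\sigma$ determine $\nabla Z_+\sigma_+$ and $\nabla Z_-\sigma_-$. Through the third component they also determine $Z_-W_+\sigma_+$ and $Z_+W_-\sigma_-$. As neither $Z_\mp$ nor $W_\pm$ is parallel to $Z_\pm$, these expressions span all second derivatives. Hence
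\begin{equation}\label{finite}
\nabla^2\sigma=P_1\mathcal M^*\sigma+P_2\sigma,
\end{equation}
where $P_1,P_2$ are first-order operators whose coefficients depend smoothly on the $3$-jet of $u$. If $\mathcal M^*\sigma=0$, then the gradient of $(\sigma,\nabla\sigma)$ is a linear function of $(\sigma,\nabla\sigma)$. So distributional solutions are smooth, and on a connected open set they are determined by their $1$-jet at one point.

The next two lemmas follow the pattern of localized deformations for the constraint equations of general relativity \cite{Co,BCS}.

\begin{lemma}[Removal of the cokernel]\label{coker}
After a perturbation of $u$ which is compactly supported in $D$ and arbitrarily small in $C^\infty$, each component of $D$ contains a non-empty open set $Q\Subset D$ on which $\mathcal M^*\sigma=0$ has only the zero solution.
\end{lemma}

\begin{proof}
In a given component, take local coordinates $(y_+,y_-)$ with $dy_\pm$ parallel to $\xi_\pm$, defined near the closure of $Q=(-2,2)^2$. Let $\vartheta\ge0$ be smooth, positive on $(-1,1)^2$ and zero elsewhere. For any $k\ge4$, the functions
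\[
u^\e=u+\e^{k+1}\vartheta\,\big(\cos(y_+/\e)+\cos(y_-/\e)\big)
\]
tend to $u$ in $C^k$. We show that $u^\e$ has the required property for small $\e$.

If not, along a sequence $\e\to0$ the adjoint system of $u^\e$ has a solution $\sigma^\e$ on $Q$ whose $1$-jet at the origin has norm one. By \eqref{finite}, a subsequence converges in $C^1(Q)$ to a non-zero solution $\sigma$ of the system of $u$. The convergence is $C^\infty$ outside $[-1,1]^2$, where $u^\e=u$.

The first two adjoint equations say that the tensor
\[
\Theta=|\det a|^{1/2}(\sigma_+\xi_+\otimes\xi_++\sigma_-\xi_-\otimes\xi_-)=\alpha_+dy_+^2+\alpha_-dy_-^2
\]
is divergence free for the Lorentzian metric $a^{-1}$. It is also trace free. In null coordinates these conditions mean that $\alpha_\pm$ depends on $y_\pm$ only. Thus $\alpha_+dy_+^2$ is invariant under the holonomy of the foliation $\ker\xi_+$. The same holds for $u^\e$ and $\sigma^\e$. Let $h_\e$ be the holonomy of the perturbed foliation from $\{y_-=-3/2\}$ to $\{y_-=3/2\}$. We obtain
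\begin{equation}\label{hol}
\alpha_+^\e(h_\e(y),\tfrac32)\,h_\e'(y)^2=\alpha_+^\e(y,-\tfrac32).
\end{equation}
Assume that $\alpha_+(y_0)\ne0$ for some $|y_0|<1$. Then \eqref{hol} is a differential equation which bounds $h_\e$ in $C^\infty$ near $y_0$, uniformly in $\e$.

On the other hand, the perturbed leaves satisfy
\[
\frac{dy_+}{dy_-}=\ell\cdot\nabla(u^\e-u)+O(\e^{2k}),
\]
where $\ell$ is a non-vanishing multiple of $W_+$. Along a leaf, $y_+$ varies by $O(\e^k)$. The term in $\sin(y_-/\e)$ integrates to $O(\e^{k+1})$. Hence
\[
h_\e(y)=y-\e^kc(y)\sin(y/\e)+O(\e^{k+1}),\qquad c=\int\vartheta\,\ell\cdot\nabla y_+\,dy_- .
\]
Here $c\ne0$ on $(-1,1)$, because $\xi_+\cdot W_+\ne0$. Integrate $h_\e(y)-y$ against $\sin(y/\e)$ times a non-negative bump function near $y_0$. The result has exact order $\e^k$. This contradicts the $C^\infty$ bound.

So $\alpha_+=0$ on $(-1,1)$, and likewise $\alpha_-=0$ on $(-1,1)$. Then $\sigma$ vanishes on $(-1,1)^2$, contrary to the normalization.
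\end{proof}

We make this perturbation once and for all. It changes neither $D$ nor the function $u$ near $S$. For small $\eta>0$, the smooth open set $D_\eta=\{x\in V:|\nabla u|^2>1+\eta\}$ has one component in each component of $D$, and contains the sets $Q$.

\begin{lemma}[Surjectivity]\label{onto}
For small $\eta$ and every integer $k\ge0$, the operator $\mathcal M$ maps $H_0^{k+1}(D_\eta)^3$ onto $H_0^k(D_\eta)^2$.
\end{lemma}

\begin{proof}
On a bounded Lipschitz domain, Ne\v cas' inequality
\[
\|f\|_{H^j}\le C(\|\nabla f\|_{H^{j-1}}+\|f\|_{H^{j-1}})
\]
holds for every $j\in\mathbb Z$, see \cite[Section 2]{AG}. Applying it twice and using \eqref{finite}, we get
\[
\|\sigma\|_{H^{-k}(D_\eta)}\le C\big(\|\mathcal M^*\sigma\|_{H^{-k-1}(D_\eta)}+\|\sigma\|_{H^{-k-1}(D_\eta)}\big).
\]
A solution of $\mathcal M^*\sigma=0$ on $D_\eta$ vanishes on the sets $Q$, hence everywhere. By compactness of $H^{-k}\subset H^{-k-1}$, the last term can therefore be dropped. Surjectivity follows by duality.
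\end{proof}

\subsection{Realization of convex surfaces}

Below, a \emph{family} of surfaces, functions or diffeomorphisms depends smoothly on a small parameter $\e$. At $\e=0$ it equals $\Sigma$, $u$ or the identity, respectively. A family of surfaces $\Sigma_\e$ is \emph{good} if $\Sigma_\e$ is convex for a sequence $\e\to0$. Families of contact transformations map good families to good families.

A good family exists. Indeed, take coordinates $(\pi,p_u)\in\Sigma\times\R$ on a tubular neighborhood of $\Sigma$. Giroux's theorem gives convex graphs $\{p_u=f_j\circ\pi\}$ with $\|f_j\|_{C^j}\le2^{-j^2}$. Let $\rho\in C_c^\infty((3/4,3/2))$ satisfy $\rho(1)=1$. The graphs of $\sum_j\rho(2^j\e)f_j$ form a good family.

\begin{lemma}[Near the radial points]\label{radial}
There are a good family $\Sigma_\e$ and a family of functions $u_\e$ such that $\Sigma_\e=\Sigma(u_\e)$ in a fixed neighborhood of each radial point.
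\end{lemma}

\begin{proof}
Start from any good family. After a rotation, a given radial point is $(x_0,e_1)$, and $a(e_1)=\operatorname{diag}(0,g(1))$. Put $y=\xi_2/\xi_1$ and $P(x,y)=p_u(x,(1,y))$, so that $P(x_0,y)=g(1)y^2$. Locally $\Sigma_\e=\{P-\e f=0\}$, with $f(\e,x,y)$ smooth. The Malgrange division theorem \cite[Theorem 7.5.6]{Ho} gives smooth functions $q,\alpha,\beta$ such that
\[
f=q\,(P-\e f)+\alpha(\e,x)y+\beta(\e,x).
\]
Then $P-\e(\alpha y+\beta)=(1+\e q)(P-\e f)$. So $\Sigma_\e$ is locally the null set of a smooth symmetric matrix field $B_\e(x)$, with $B_0=a(\nabla u)$.

Consider the map $(v,c)\mapsto c\,a(v)$. At $(e_1,1)$, the entries $11$, $12$ and $22$ of its differential are
\begin{equation}\label{diff}
2g_1'(1)\dot v_1,\qquad-g(1)\dot v_2,\qquad g(1)(\dot c-\dot v_1).
\end{equation}
It is thus a local diffeomorphism. Each symmetric matrix $B$ near $a(e_1)$ is a positive multiple of $a(\mathsf v(B))$, for a smooth map $\mathsf v$ with $\mathsf v(a(v))=v$ near $e_1$.

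We look for $\Psi(x)=x+z(x)e_1$ such that the form
\[
\omega=\sum_j\mathsf v_j(D\Psi\,B_\e\,D\Psi^T)\,d\Psi_j
\]
is closed. This is a scalar quasilinear equation of second order for $z$. For $\e=0$ it is solved by $z=0$, with $\omega=du$. At $\e=0$, $x=x_0$, $\nabla z=0$, the variation of $D\Psi\,B_\e D\Psi^T$ has zero diagonal and off-diagonal entry $g(1)\d_2z$. By \eqref{diff}, the variation of $\mathsf v$ is $(0,-\d_2z)$. So the principal part of the equation at this point is $-\d_1\d_2z$, which is strictly hyperbolic.

Solve the equation with zero Cauchy data on a non-characteristic line through $x_0$. We get $z_\e$ on a fixed disc around $x_0$, smooth in $(\e,x)$, with $z_0=0$. Write $\omega=d(u_\e\circ\Psi)$, with $u_\e(\Psi(x_0))=u(x_0)$. Then $a(\nabla u_\e)\circ\Psi$ is a positive multiple of $D\Psi\,B_\e D\Psi^T$. So the lift of $\Psi$ sends $\Sigma_\e$ to $\Sigma(u_\e)$ near $(x_0,e_1)$.

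Finally, cut off $z_\e$ and $u_\e-u$ in disjoint discs around the finitely many points $x_0$. Replace $\Sigma_\e$ by its image under the lift of the resulting diffeomorphism.
\end{proof}

\begin{lemma}[Near the critical curve]\label{fold}
In Lemma \ref{radial} we may require that $\Sigma_\e=\Sigma(u_\e)$ in a fixed neighborhood of $\Gamma$.
\end{lemma}

\begin{proof}
We use Moser's path method. Write $\Sigma_\e$ and $\Sigma(u_\e)$ as the graphs of $f_\e^0$ and $f_\e^1$ over $\Sigma$. For $0\le r\le1$ put
\[
\rho^r=p_u-\big((1-r)f_\e^0+rf_\e^1\big)\circ\pi\quad\text{on }|\xi|=1,
\]
and extend $\rho^r$ with degree zero. We seek $G^r=|\xi|\gamma^r$, with $\gamma^r$ of degree zero, such that
\begin{equation}\label{moser}
\{\rho^r,G^r\}=\d_r\rho^r\quad\text{near }\Gamma.
\end{equation}
This is a linear ordinary differential equation for $\gamma^r$ along the projected Hamilton field of $\rho^r$. Its right-hand side vanishes for $\e=0$, and also in a fixed neighborhood of the radial points.

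Remove from $\Gamma$ a smaller neighborhood of the radial points. For small $\e$, the field is transverse to $\Pi$ near the remaining compact arcs. Solve \eqref{moser} in a fixed thin tube around these arcs, with $\gamma^r=0$ on $\Pi$. The solution vanishes near the ends of the arcs. It thus extends by zero to a solution near the whole of $\Gamma$.

Cut off $G^r$ outside a neighborhood of $\Gamma$. Its Hamilton flow from $r=0$ to $r=1$ defines a family of contact transformations. By \eqref{moser}, $\rho^r$ is constant along the trajectories which start in a smaller fixed neighborhood of $\Gamma$. So the image of $\Sigma_\e$ coincides with $\Sigma(u_\e)$ near $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
It suffices to approximate the function $u$ prepared in Section \ref{surface} and Lemma \ref{coker}. Take $\Sigma_\e$ and $u_\e$ from Lemma \ref{fold}. The surfaces $\Sigma_\e$ and $\Sigma(u_\e)$ agree except above a fixed compact subset of $D$. Above a neighborhood of that set, $\Sigma_\e$ consists of two graphs.

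There, let $B_\e$ be the symmetric matrix close to $a(\nabla u_\e)$ which has these two null directions and the same determinant. Elsewhere put $B_\e=a(\nabla u_\e)$. Then $B_\e$ is smooth in $(\e,x)$, $B_0=a(\nabla u)$, and $B_\e\xi\cdot\xi$ is a defining function of $\Sigma_\e$. For a fixed small $\eta$, the difference $B_\e-a(\nabla u_\e)$ is supported in $D_\eta$.

Let $k\ge4$. For $X,\phi\in H_0^{k+1}(D_\eta)$ and $h\in H_0^k(D_\eta)$, put $\Psi=\mathrm{id}+X$ and
\[
\mathcal N(\e,X,\phi,h)=e^h\,D\Psi^{-1}\,a\big(D\Psi^{-T}\nabla(u_\e+\phi)\big)\,D\Psi^{-T}-B_\e .
\]
Near the origin, this is a smooth map into the symmetric matrices with entries in $H_0^k(D_\eta)$, and $\mathcal N(0)=0$. Its differential in $(X,\phi,h)$ at the origin is
\[
ha+\mathcal L_Xa+Da(\nabla u)\big[\nabla(\phi-X\cdot\nabla u)\big].
\]
Evaluating this quadratic form on $\xi_\pm$ gives $\mathcal M(X,\phi-X\cdot\nabla u)$. A quadratic form which vanishes on both $\xi_+$ and $\xi_-$ is a multiple of $a$. So the differential is onto, by Lemma \ref{onto}. By the implicit function theorem, $\mathcal N=0$ has solutions which tend to zero with $\e$.

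Extend them by zero and put $u'=(u_\e+\phi)\circ\Psi^{-1}$. Then $u'\to u$ in $C^{k-1}$, and
\[
e^h\,a(\nabla u')\circ\Psi=D\Psi\,B_\e\,D\Psi^T .
\]
Choose $\e$ small with $\Sigma_\e$ convex. As in Section \ref{surface}, the symbol $B_\e\xi\cdot\xi$ has an escape function. The lift of $\Psi$ carries it to an escape function of class $C^1$ for $(u',V)$. The strict inequality survives mollification of $u'$ and of this function. Since $k$ is arbitrary, the proposition follows.
\end{proof}

\section{Conclusion: generic non-existence}

\subsection{Proof of Theorem \ref{th3} (i)}

Fix $u_*\in\mathcal U$, with $V$, $\delta$, $\psi$ and $\xi_0$ as in Sections \ref{setting} and \ref{sec4}. Let $\mathcal O$ be the open set of data with $\|u_0-u_*\|_{C^2(V)}<\delta/2$. For an integer $M\ge1$, let $E_M$ be the set of $u_0\in\mathcal O$ which have a smooth solution on $[0,1/M]\times V$ with $C^N$ norm at most $M$. Every solvable datum in $\mathcal O$ belongs to some $E_M$. We show that $E_M$ is nowhere dense.

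Assume that $u_1$ is an interior point of $\overline{E_M}$. Put $T=\min(1,\delta/2)/M$. The solutions above satisfy the first two bounds in \eqref{class}. Choose an even $s\ge\max(s_0,12)$ so large that $\overline{E_M}$ contains all $C^{s+3}$-small smooth perturbations of $u_1$ supported in $B_0$. In particular, for large $\lambda$ it contains
\[
u_\lambda=u_1+\lambda^{-s-4}\psi\cos(\lambda x\cdot\xi_0).
\]
Apply Proposition \ref{decay}, with $M'=\|u_1\|_{C^{s+3}(V)}+1$, to data in $E_M$ converging to $u_\lambda$. We get
\[
\Big|\int u_\lambda\,\psi\,e^{i\lambda x\cdot\xi_0}dx\Big|\le C\lambda^{1-3s/2},
\]
with $C$ independent of $\lambda$. Since $u_1$ is smooth, the left-hand side is equivalent to $\frac12\lambda^{-s-4}\int\psi^2$. This is a contradiction, because $s>10$.

Thus the solvable data are meagre in $\mathcal O$. Since $C^\infty(\Omega)$ is separable and metrizable, countably many such sets $\mathcal O$ cover $\mathcal U$. \qed

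\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

By Proposition \ref{density}, the open set $\mathcal U$ is dense in $\mathcal E$. Together with Theorem \ref{th3} (i), this proves Theorem \ref{th2}.

On a torus, $\mathcal E=\{\max|\nabla u_0|>1\}$. The set $\{\max|\nabla u_0|=1\}$ is closed with empty interior. If $\max|\nabla u_0|<1$, the equation is uniformly parabolic near the datum, which is solvable by the classical theory \cite{LSU}. This proves Theorem \ref{th1}. \qed

\subsection{Proof of Theorem \ref{th3} (ii) and (iii)}

\emph{Radial data.} Let $r_1<r_2$ be the zeros of $|\phi'|-1$. In polar coordinates, let $\varrho$ be the radial momentum and $\zeta$ the momentum on the unit sphere. Up to a positive factor, $p_u$ is $|\zeta|^2+\mu(r)\varrho^2$, where $\mu<0$ on $(r_1,r_2)$ and $\mu'(r_1)<0<\mu'(r_2)$. On the characteristic set, $r_1\le r\le r_2$ and $\varrho\ne0$.

Fix $c\in(r_1,r_2)$ and take $G=(c-r)e^{K(r-c)^2}\varrho$. Then
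\[
\{|\zeta|^2+\mu\varrho^2,G\}=\big[2|\mu|\big(1+2K(r-c)^2\big)+(r-c)\mu'\big]e^{K(r-c)^2}\varrho^2
\]
for $r_1\le r\le r_2$. The factor in square brackets is positive near $r_1$, $c$ and $r_2$, uniformly in $K\ge0$. It is positive elsewhere for large $K$. This proves (ii).

\emph{Small edges.} Write $x=(x_1,x')$ and consider
\[
u^\e=(1+\e)x_1-\tfrac13x_1^3-x_1|x'|^2,\qquad\nabla u^\e=(1+\e-|x|^2,\,-2x_1x').
\]
For small $\e$, the ball $V_\e=\{|x|<2\sqrt\e\}$ is an edge of $u^\e$. Put $x=\sqrt\e\,y$ and $\xi'=\sqrt\e\,\zeta$. On the characteristic set, $|\zeta|\le C|\xi_1|$. Locally in $C^1$, the symbol $p_{u^\e}/\e$ converges to
\[
p^0=g(1)|\zeta|^2+c\,(|y|^2-1)\xi_1^2,\qquad c=-2g_1'(1)>0.
\]
Take $G=-x_1\xi_1-\frac12x'\cdot\xi'$. The operator
\[
\{\,\cdot\,,G\}=x_1\d_{x_1}+\tfrac12x'\cdot\d_{x'}-\xi_1\d_{\xi_1}-\tfrac12\xi'\cdot\d_{\xi'}
\]
has the same form in the rescaled variables. It sends $p^0$ to $-p^0+c(1+y_1^2)\xi_1^2$. So $G$ is an escape function for $(u^\e,V_\e)$ when $\e$ is small.

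Let now $u$ be as in (iii). We may assume that $x_0=0$ and $\nabla u(0)=e_1$. Let $\vartheta\in C_c^\infty(B_1(0))$ equal $1$ on $B_{1/2}(0)$. For $r<\eta$ and $\sqrt\e\ll r$, the function
\[
u_*=u+\vartheta(x/r)\,\big(u(0)+u^\e-u\big)
\]
satisfies $\|u_*-u\|_{C^1}=O(r)$, and $(u_*,V_\e)$ has an escape function. By the proof of (i) and Baire's theorem, there are data $u_0$ arbitrarily close to $u_*$ in $C^\infty$ which belong to no $E_M$. Membership of $E_M$ depends only on the restriction to $V_\e$. So we may cut off $u_0-u_*$ outside $V_\e$, within $B_\eta(0)$. The resulting datum is not solvable, which proves (iii). \qed

\end{document}
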